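\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mm}{{}'\!M}
\newcommand{\Dd}{{}'\!D}

\begin{document}

\title[The Steenbrink complex on the dual intersection complex]
{The Steenbrink complex as a complex of sheaves on the dual
intersection complex}
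\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Given a unipotent snc degeneration $f: X \to S$, Sustretov defined
  sheaves $\Lambda^p$ on the dual intersection complex $\Delta_X$ and
  maps $H^q(\Delta_X,\Lambda^p) \to \gr^W_{2p} H^{p+q}(X_\infty)$
  compatible with monodromy. I give a short proof of this theorem:
  each even row of the first page of Steenbrink's spectral sequence
  consists of the global sections of a complex of acyclic sheaves on
  $\Delta_X$ whose zeroth cohomology sheaf is $\Lambda^p$. No
  regularity assumption is needed. The companion claim, that a
  combinatorial Lefschetz class makes the maps injective, turns out to
  be false in every dimension $n \geq 2$. I prove a corrected version,
  which covers the curves, Abelian varieties and K3 surfaces to which
  the claim was applied.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

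\section{Introduction}

\subsection{Overview of the results}

The dual intersection complex of a degeneration computes the weight 0
part of the limit mixed Hodge structure \cite{ste76}. To reach the
other even weights, Sustretov \cite{sus22} replaced constant
coefficients by sheaves $\Lambda^p$ of piece-wise constant $p$-forms.
His main result has two parts: Theorem~A gives a comparison map, and
Theorem~A$'$ gives a criterion for its injectivity. In this paper I
prove the first part in a stronger form, disprove the second as
stated, and repair it.

Let $f: X \to S$ be a proper morphism from a complex manifold of
dimension $n+1$ onto a disc, smooth over $S \setminus \{0\}$, whose
central fibre $Y=\sum_{i \in I} N_i Y_i$ has simple normal crossings
support. Cohomology has coefficients in $\Q$. The monodromy $T$ on the
cohomology of the nearby fibre $X_\infty$ is assumed unipotent,
$N=\log T$, and $W$ is the monodromy filtration, centred at $k$ on
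$H^k(X_\infty)$. A class $\omega \in H^2(Y,\R)$ is
\emph{cohomologically K\"ahler} if it is K\"ahler on each $Y_i$. The
definition of $\Lambda^p$ is recalled in Section~\ref{sec:def}.

\vspace{2ex}
\noindent\textbf{Theorem~A}. Suppose that $Y$ carries a
cohomologically K\"ahler class. There are exact sequences of sheaves
on $\Delta_X$
\begin{equation}\label{seq}
  0 \to \Lambda^{p} \to A^{p+1} \to \Lambda^{p+1} \to 0,
  \qquad p \geq 0,
\end{equation}
which agree with those of \cite{sus22} whenever the latter are
defined, and morphisms
\[
  \Phi: H^q(\Delta_X,\Lambda^p) \to \gr^W_{2p} H^{p+q}(X_\infty),
  \qquad p,q \geq 0,
\]
such that $\Phi \circ \delta = N \circ \Phi$, where $\delta$ is the
coboundary morphism of \eqref{seq}. The morphism $\Phi$ is bijective
if $p=0$ or $q=0$, and injective if $q=1$.

\vspace{2ex}
In \cite{sus22} the sequences \eqref{seq} with $p \geq 1$ are defined
only if $\Lambda^\bu$ is \emph{regular}, that is, generated by
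$\Lambda^1$ at every face. That assumption is not made here.
Injectivity for $p=q=1$, which is obtained for Kulikov degenerations
in \cite[Theorem~B]{sus22} from a convex metric, also requires no
further hypothesis.

A class $\omega$ is \emph{combinatorial} if on each $Y_i$ it is a
linear combination of classes of strata, and \emph{Lefschetz} if it
satisfies the hard Lefschetz theorem and the Hodge--Riemann relations
on each stratum. According to \cite[Theorem~A$'$]{sus22}, the
existence of a combinatorial Lefschetz class implies the following,
for $0 \leq p,q \leq n$:
\begin{itemize}
\item[(a)] the comparison map is injective;
\item[(b)] $\delta^{p-q}: H^q(\Delta_X,\Lambda^p) \to
  H^p(\Delta_X,\Lambda^q)$ is an isomorphism for $p>q$;
\item[(c)] $\dim H^q(\Delta_X,\Lambda^p) =
  \dim H^{n-q}(\Delta_X,\Lambda^{n-p})$.
\end{itemize}
Each of the three can fail, by Theorem~B below, so I prove them under
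different hypotheses. For a stratum $Y_\sigma$ let
$R^r(\sigma) \subset H^{2r}(Y_\sigma)$ be the span of the monomials of
degree $r$ in the classes $c_1(\mathcal O(Y_i))$. Consider two
conditions.
\begin{itemize}
\item[(E)] For every face $\sigma$ and every $m$, the complex of
  signed Gysin maps
  \[
    G_m(\sigma): \quad
    \bigoplus_{\substack{\tau \supset \sigma\\ |\tau \setminus \sigma|=m}}
    R^0(\tau) \to
    \bigoplus_{\substack{\tau \supset \sigma\\ |\tau \setminus \sigma|=m-1}}
    R^1(\tau) \to \ldots \to R^m(\sigma),
  \]
  placed in degrees $0,\ldots,m$, has cohomology only in degree 0.
\item[(P)] For every face $\sigma$, the intersection pairing of
  $Y_\sigma$ is non-degenerate on $R^\bu(\sigma)$.
\end{itemize}

\vspace{1ex}
\noindent\textbf{Theorem~A$'$} (corrected). In the situation of
Theorem~A, conditions (E) and (P) imply (a), (b) and (c).

\vspace{2ex}
The original argument relies on both conditions
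(Section~\ref{sec:discuss}), and they hold for the curves, Abelian
varieties and Kulikov models considered there
(Proposition~\ref{cases}).

\vspace{2ex}
\noindent\textbf{Theorem~B}. For every $n \geq 2$ there is a
projective degeneration of $\PP^n$ with reduced snc central fibre,
with a combinatorial Lefschetz class and with $\Lambda^\bu$ regular,
such that $\dim H^n(\Delta_X,\Lambda^n)=2$. If $n \geq 3$, then also
$H^{n-1}(\Delta_X,\Lambda^n)=0$ and
$H^n(\Delta_X,\Lambda^{n-1}) \neq 0$. Thus (a) and (c) fail for
$n \geq 2$, and (b) fails for $n \geq 3$.

\vspace{2ex}
These are statements about dimensions, so they do not depend on how
the comparison map is constructed.

\subsection{State of the art}

The model for Theorem~A is the theorem of Itenberg, Katzarkov,
Mikhalkin and Zharkov \cite{ikmz} on degenerations with a smooth
tropical limit, together with the description of monodromy by the
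eigenwave \cite{mz14}. The eigenwave is interpreted as a coboundary
morphism in \cite{jrs}. Amini and Piquerez \cite{ap20} extended the
comparison with the Steenbrink complex to non-realizable tropical
varieties; see also \cite{aaps}. These comparisons, like the one in
\cite{sus22}, start by resolving the coefficients with Gysin
complexes.

The closest earlier simplification that I know is due to Mikami
\cite{mik26}. He constructs the tropical Steenbrink spectral sequence
from logarithmic tropical forms, without such resolutions, and
identifies monodromy with a connecting homomorphism. His setting is a
tropical variety with a unimodular polyhedral structure, and his first
page consists of tropical cohomology groups. The sheaves $\Lambda^p$
of an arbitrary snc degeneration lie outside this setting. On
Berkovich spaces, Liu \cite{liu} relates closed $(p,0)$-superforms to
the common kernel of the restriction and Gysin maps;
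Proposition~\ref{kernel} is a local statement of the same kind.

\subsection{Motivation and discussion}\label{sec:discuss}

The proof in \cite[Sections~4 and~5.1]{sus22} builds a complex out of
$\Lambda^p$ and recovers a row of the Steenbrink spectral sequence
from it, by means of two filtrations, a family of auxiliary complexes
and explicit cocycles. I go in the opposite direction. Intersecting
every stratum in the Steenbrink complex with $Y_\sigma$ turns it into
a complex of sheaves on $\Delta_X$. Its terms are visibly acyclic, and
$\Lambda^p$ is the kernel of its first differential. This gives
$\Phi$, and a mapping cone gives the monodromy. The complex need not
be a resolution, so no exactness of Gysin complexes has to be proved.
The only substantial input is Fact~\ref{steenbrink}, which
\cite{sus22} uses as well. Writing Gysin maps in an exterior algebra
is a familiar device, as in Morgan's model \cite{mor78}.

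Two steps in the original proof of Theorem~A$'$ need additional
hypotheses. That proof treats the span of the classes of strata as a
ring preserved by restrictions, in which case it equals $R^\bu$.
First, \cite[Lemma~4.1.2]{sus22} asserts that (E) always holds. In the
surface example of Theorem~B one of the complexes is
$\Q^2 \to \Q^4 \to \Q$, which cannot be exact in the middle. Second,
the proof of \cite[Theorem~5.1.6]{sus22} infers hard Lefschetz for
$R^\bu$ from its stability under $\omega$. By the Hodge--Riemann
relations this would give (P). But a ring generated by divisor classes
may contain an ample class and violate hard Lefschetz \cite{hw}. I do
not claim that (E) and (P) are necessary for (a)--(c).

\subsection{Structure of the paper}

Section~2 sets up the Steenbrink complex and its local version.
Section~3 finds $\Lambda^p$ and $A^p$ inside it. Theorems~A and~A$'$
are proved in Section~4, and Theorem~B in Section~5.

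\section{Background}

\subsection{Dual intersection complexes}

Order $I$, and for $J \subset I$ put $Y_J=\bigcap_{j \in J} Y_j$, with
$Y_\emptyset=X$. As in \cite[Section~3]{sus22}, we assume that the
non-empty $Y_J$ are connected. This loses nothing. In general
$\Lambda^p$ is defined by first blowing up strata until this holds
\cite[Definition~3.3.3]{sus22}. Such a blow-up does not change
$X_\infty$, and the pull-back of $\omega$ minus a small multiple of
the exceptional divisor is again cohomologically K\"ahler.

Thus $\Delta_X$ is the simplicial complex whose faces are the
non-empty $\sigma \subset I$ with $Y_\sigma \neq \emptyset$. By a
sheaf on $\Delta_X$ we mean a covariant functor $F$ from the poset of
faces to vector spaces; $F(\sigma)$ is the space of sections over the
open star of $\sigma$. Its cohomology is computed by the alternating
cochains $C^q(F)=\bigoplus_{|\sigma|=q+1} F(\sigma)$.

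\begin{lemma}\label{acyclic}
  If $J \neq \emptyset$, the sheaf
  $F(\sigma)=H^{2r}(Y_{\sigma \cup J})$ has global sections
  $F(\emptyset)=H^{2r}(Y_J)$ and no higher cohomology.
\end{lemma}

\begin{proof}
  The formula defines $F$ on all subsets of $I$, and gives zero on the
  non-empty subsets that are not faces. Pick $j \in J$. Since
  $F(\sigma \cup j)=F(\sigma)$, the usual homotopy
  $(hc)_{i_1 \ldots i_q}=c_{j i_1 \ldots i_q}$ is defined, and it
  contracts the complex
  $0 \to F(\emptyset) \to C^0(F) \to C^1(F) \to \ldots$
\end{proof}

\subsection{Gysin and restriction morphisms}

Put $y_i=N_i\, c_1(\mathcal O(Y_i))$. Since $Y$ is principal,
$\sum y_i=0$. In the exterior algebra on generators $e_i$, $i \in I$,
let $e_J$ be the increasing product of the $e_j$, $j \in J$, and let
$\iota_i$ be the contraction dual to $e_i$. When $\sigma$ is a face or
is empty, define
\[
  M^{k,r}(\sigma) = \bigoplus_{J \subset I,\ |J|=k}
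  H^{2r}(Y_{\sigma \cup J})\, e_J .
\]
The set $J$ is allowed to meet $\sigma$. For $i \in J$ let
\[
  g_i: H^{2r}(Y_{\sigma \cup J}) \to
  H^{2r+2}(Y_{\sigma \cup (J \setminus i)})
\]
be $N_i$ times the Gysin map if $i \notin \sigma$, and multiplication
by $y_i$ if $i \in \sigma$. Put
\[
  \eps_i(a\,e_J) = a|_{Y_{\sigma \cup J \cup i}}\; e_i \wedge e_J,
  \qquad
  \gamma_i(a\,e_J) = g_i(a)\, \iota_i e_J,
\]
the latter being zero for $i \notin J$. The operators
$\rho=\sum \eps_i$ and $\gamma=\sum \gamma_i$ have bidegrees $(1,0)$
and $(-1,1)$.

\begin{lemma}\label{relations}
  These operators commute with the restriction maps
  $M(\sigma) \to M(\tau)$, $\sigma \subset \tau$, and
  \[
    \gamma\eps_i+\eps_i\gamma=y_i, \qquad
    \rho^2=\gamma^2=\rho\gamma+\gamma\rho=0 .
  \]
\end{lemma}

\begin{proof}
  Gysin maps are functorial. They commute with multiplication by
  classes from $X$ and with restriction to a transversal submanifold.
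  So for $j \neq i$ the map $g_i$ commutes with $g_j$ and with
  restriction to $Y_j$. Its composition with restriction to $Y_i$, in
  either order, is multiplication by $y_i$, by the self-intersection
  and projection formulas. This proves the first claim. It also shows
  that all the $\eps_i$ and $\gamma_j$ anticommute, except that
  $\gamma_i\eps_i+\eps_i\gamma_i=y_i$. Now sum and use $\sum y_i=0$.
\end{proof}

\begin{lemma}\label{split}
  Let $v \in \sigma$, and let $M_v \subset M(\sigma)$ be the sum of
  the terms with $v \notin J$. Then $M_v$ is stable under $\gamma$,
  the map $\rho$ is injective on $M_v$, and
  \[
    M(\sigma)=M_v \oplus \rho M_v, \qquad \Ker\rho=\rho M_v .
  \]
\end{lemma}

\begin{proof}
  Stability is clear. Since $v \in \sigma$, the operator $\eps_v$ does
  not change the coefficients, so it maps $M_v$ isomorphically onto
  the sum of the remaining terms. The operator $\rho-\eps_v$ preserves
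  $M_v$. Hence $\rho: M_v \to M(\sigma)/M_v$ is bijective, and the
  rest follows from $\rho^2=0$.
\end{proof}

\subsection{Weight spectral sequence of Steenbrink}

Give $M$ the differential $d=\rho+\gamma$, which lowers neither $k+r$
nor $r$. For $p \geq 0$ let $D_p$ be the quotient of the subcomplex
$\{k+r>p\}$ by the subcomplex $\{r>p\}$, graded as follows:
\[
  D_p^q=\bigoplus_{r=0}^{\min\{p,q\}} M^{p+q+1-2r,\,r},
  \qquad q \geq 0 .
\]
By Lemma~\ref{relations} this is a complex of sheaves on $\Delta_X$.
The identity of $M$ induces maps $\nu: D_p^q \to D_{p-1}^{q+1}$ that
commute with $d$.

The complex $D_p(\emptyset)$ is the row of weight $2p$ on the first
page of Steenbrink's spectral sequence. Degeneration on the second
page and the equality of the weight and monodromy filtrations give the
following statement.

\begin{fact}[\cite{ste76,gna90}]\label{steenbrink}
  If $T$ is unipotent and $Y$ carries a cohomologically K\"ahler
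  class, there are isomorphisms
  $H^q(D_p(\emptyset)) \cong \gr^W_{2p}H^{p+q}(X_\infty)$ that carry
  $\nu$ to $N$.
\end{fact}

\begin{rem}
  The differential is usually displayed for reduced $Y$; see
  \cite{chen} for a detailed treatment of non-reduced fibres. In
  general Steenbrink's logarithmic complex computes the unipotent part
  of the nearby cycles. The multiplicities enter through its
  differential $df/f \wedge -$, so that restriction to $Y_i$ acquires
  the factor $N_i$. Rescaling the $J$-th summand by
  $N_J=\prod_{j \in J}N_j$ moves these factors to the Gysin maps, as
  above. Rescaling by $(-1)^r$ passes from $\rho+\gamma$ to the
  convention $\rho-\gamma$.
\end{rem}

\section{Sheaves $\Lambda^p$}

\subsection{Definition of $\Lambda^p$}\label{sec:def}

Let $t_i$ be the barycentric coordinates on $\Delta_X$. The constant
rational forms on a face $\tau$ make up the exterior algebra
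$\lambda^\bu(\tau)$ on the $dt_i$, $i \in \tau$, modulo
$\sum dt_i=0$. Let $\bar\Lambda^p(\sigma)$ be the space of families of
forms in $\lambda^p(\tau)$, $\tau \supset \sigma$, that are compatible
under restriction. There is a morphism of sheaves of algebras
\[
  \pi: M^{\bu,0} \to \bar\Lambda^\bu, \qquad e_J \mapsto dt_J .
\]

\begin{lemma}\label{forms}
  For $v \in \sigma$, the map
  $\pi: M_v^{p,0} \to \bar\Lambda^p(\sigma)$ is bijective. On
  $M^{p,0}$ we have $\Ker\pi=\Ker\rho$.
\end{lemma}

\begin{proof}
  For $\tau \supset \sigma$ the forms $dt_J$,
  $J \subset \tau \setminus v$, are a basis of $\lambda^\bu(\tau)$. A
  family is compatible exactly when the coefficient of each $dt_J$ is
  the same on all faces containing $\sigma \cup J$. So it amounts to
  one number for each $J \not\ni v$ such that $\sigma \cup J$ is a
  face. The second claim follows from $\pi\rho=0$ and
  Lemma~\ref{split}.
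\end{proof}

Define $c_\tau: \bar\Lambda^p(\tau) \to
H^2(Y_\tau) \otimes \lambda^{p-1}(\tau)$ by
\[
  c_\tau(dt_{i_1} \wedge \ldots \wedge dt_{i_p}) =
  \sum_{l} (-1)^{l-1}\, y_{i_l}|_{Y_\tau} \otimes
  (dt_{i_1} \wedge \ldots \wedge \widehat{dt_{i_l}} \wedge \ldots
  \wedge dt_{i_p})|_\tau .
\]
As $g_i(1)=y_i$, this says that for $a \in M^{p,0}(\sigma)$ and
$\tau \supset \sigma$
\begin{equation}\label{c-gamma}
  c_\tau(\pi a)=\sum_{K \subset \tau}
  (\gamma a)_K|_{Y_\tau} \otimes dt_K ,
\end{equation}
where $(\gamma a)_K \in H^2(Y_{\sigma \cup K})$ is the coefficient of
$e_K$. The right hand side vanishes if $a=\rho b$, since then
$\gamma a=-\rho\gamma b$. Hence $c_\tau$ is well defined.

\begin{defn}[{\cite[Definition~3.1.2]{sus22}}]
  The space $\Lambda^p(\sigma)$ consists of the
  $\alpha \in \bar\Lambda^p(\sigma)$ with $c_\tau(\alpha)=0$ for all
  $\tau \supset \sigma$. In particular, $\Lambda^0=\Q$.
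\end{defn}

The factors $N_i$ are missing from the displayed formula for $c_\tau$
in \cite[Section~3.1]{sus22}. They are needed for it to be well
defined, and they appear in Sections~3.2 and~4.2 there.

\subsection{Sheaves $A^p$}

Put $A^p=\Ker(\gamma: M^{p,0} \to M^{p-1,1})$.

\begin{prop}\label{kernel}
  The rule $\kappa(\pi a)=\rho a$ defines an isomorphism of sheaves
  \[
    \kappa: \Lambda^p \xrightarrow{\ \sim\ } A^{p+1} \cap \Ker\rho
    = \Ker(d: D_p^0 \to D_p^1),
  \]
  and the sequence
  $0 \to \Lambda^p \xrightarrow{\kappa} A^{p+1} \xrightarrow{\pi}
  \Lambda^{p+1} \to 0$ is exact.
\end{prop}

\begin{proof}
  By Lemmas~\ref{split} and~\ref{forms}, $\kappa$ is an isomorphism
  from $\bar\Lambda^p$ onto $\Ker\rho \subset M^{p+1,0}=D_p^0$. Fix
  $v \in \sigma$ and let $a \in M_v^{p,0}$. Then $\gamma a \in M_v$,
  so only linearly independent forms $dt_K$ occur in \eqref{c-gamma}.
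  Taking $\tau=\sigma \cup K$ for each $K$ gives the first of the
  equivalences
  \[
    \pi a \in \Lambda^p(\sigma) \iff \gamma a=0 \iff \gamma\rho a=0 .
  \]
  The second holds because $\gamma\rho a=-\rho\gamma a$ and $\rho$ is
  injective on $M_v$. Thus $\kappa(\Lambda^p)=A^{p+1} \cap \Ker\rho$.
  This is the kernel of $d$: for $p \geq 1$ the components of $d$ are
  $\rho$ and $\gamma$, and for $p=0$ we have $d=\rho$ and
  $\Lambda^0=\bar\Lambda^0$.

  By \eqref{c-gamma}, $\pi(A^p) \subset \Lambda^p$, and equality holds
  by the first equivalence. Exactness now follows from
  $\Ker\pi=\Ker\rho$.
\end{proof}

\begin{rem}\label{same}
  Read $a=\sum a_ie_i \in M^{1,0}(\sigma)$ as the piece-wise affine
  function $\sum a_it_i$. It lies in $A^1(\sigma)$ when
  $\sum a_iy_i|_{Y_\sigma}=0$, so $A^1$ is the sheaf of Kontsevich and
  Tschinkel used in \cite[Section~3.2]{sus22}. In the regular case the
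  higher sheaves there are spanned by products of sections of $A^1$,
  and the two maps are $\pi$ and the product with the constant
  function $\sum e_i$. By Lemma~\ref{relations}, multiplication by a
  section of $A^1$ anticommutes with $\gamma$, so these products lie
  in our $A^\bu$. The sequence of \cite{sus22} therefore maps to ours,
  identically on both ends, and the two extensions are isomorphic.
\end{rem}

\section{Cohomology of $\Lambda^p$}

\subsection{Proof of Theorem~A}

The sequences \eqref{seq} are given by Proposition~\ref{kernel} and
Remark~\ref{same}. Every summand of $D_p$ has $J \neq \emptyset$. By
Lemma~\ref{acyclic}, $D_p$ is a complex of acyclic sheaves with global
sections $D_p(\emptyset)$. So $\kappa: \Lambda^p \to D_p$ induces
\[
  \kappa_*: H^q(\Delta_X,\Lambda^p) \to \HH^q(\Delta_X,D_p)
  = H^q(D_p(\emptyset)) \cong \gr^W_{2p}H^{p+q}(X_\infty).
\]
Since $\Lambda^p$ is the zeroth cohomology sheaf of $D_p$, this is an
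edge map of the hypercohomology spectral sequence. It is therefore
bijective for $q=0$ and injective for $q=1$. It is bijective for $p=0$
because $D_0$ is a resolution of $\Lambda^0$, by Lemma~\ref{split}.

For $p \geq 1$ form the cone of $\nu$:
\[
  B^q=D_{p-1}^q \oplus D_p^q, \qquad d(a,b)=(da-(-1)^q\nu b,\ db).
\]
If $a$ is a section of $A^p$, then $(a,\rho a) \in B^0$ is closed,
since $da=\rho a=\nu\rho a$ and $d\rho a=0$. This gives a commutative
diagram with exact rows
\[
\begin{CD}
  0 @>>> \Lambda^{p-1} @>{\kappa}>> A^p @>{\pi}>> \Lambda^p @>>> 0\\
  @. @VV{\kappa}V @VV{(1,\rho)}V @VV{\kappa}V @.\\
  0 @>>> D_{p-1} @>>> B @>>> D_p @>>> 0.
\end{CD}
\]
The coboundary morphism of the lower row is $(-1)^{q+1}\nu$ in degree
$q$. Hence $\kappa_*\delta=(-1)^{q+1}N\kappa_*$, and
$\Phi=(-1)^{q(q+1)/2}\kappa_*$ has all the required properties. \qed

\subsection{Proof of Theorem~A$'$}\label{sec:aprime}

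The restriction maps between the rings $R^\bu$ are surjective, so by
the projection formula the Gysin maps preserve these rings too.
Replacing $H^{2r}$ by $R^r$ defines $\Mm \subset M$ and
$\Dd_p \subset D_p$, for which Lemmas~\ref{acyclic} and~\ref{split}
hold with the same proofs. As $\Dd_p^0=D_p^0$, the map $\kappa_*$
factors as
\begin{equation}\label{factor}
  H^q(\Delta_X,\Lambda^p) \to H^q(\Dd_p(\emptyset))
  \to H^q(D_p(\emptyset)).
\end{equation}

\emph{Step 1: under} (E) \emph{the first map is bijective}. It
suffices to show that each $\Dd_p(\sigma)$ has cohomology only in
degree 0. Fix $v \in \sigma$ and consider the complex
\begin{equation}\label{local}
  \Mm_v^{p,0} \xrightarrow{-\gamma} \Mm_v^{p-1,1}
  \xrightarrow{-\gamma} \ldots \xrightarrow{-\gamma} \Mm_v^{0,p}.
\end{equation}
The operator $\rho$ maps it to $\Dd_p(\sigma)$. This is a
quasi-isomorphism: filter both sides by $r$, and use that
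\[
  0 \to \Mm_v^{p-r,r} \xrightarrow{\rho} \Mm^{p-r+1,r}(\sigma)
  \xrightarrow{\rho} \Mm^{p-r+2,r}(\sigma) \to \ldots
\]
is exact by Lemma~\ref{split}.

Now filter \eqref{local} by $|J \cap \sigma|$; the idea of this
filtration comes from \cite[Section~5]{ikmz} and
\cite[Section~4.3]{sus22}. Only the $\gamma_i$ with $i \notin \sigma$
survive in the associated graded complex. Up to rescaling of summands,
that complex is the direct sum of the $G_{p-|K|}(\sigma)$ over the
subsets $K=J \cap \sigma$ of $\sigma \setminus v$ with $|K| \leq p$.
Condition (E) finishes the step.

\emph{Step 2: under} (P) \emph{the second map is the inclusion of a
$\nu$-stable direct summand}. The even cohomology of each stratum is
the direct sum of $R^\bu$ and its orthogonal complement. Restriction
and Gysin maps are adjoint and both preserve $R^\bu$, so both preserve
the complements. Thus $\Dd_p(\emptyset)$ is a direct summand of
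$D_p(\emptyset)$, compatibly with $\nu$.

This proves (a). It proves (b) too, because
$N^{p-q}: \gr^W_{2p}H^{p+q} \to \gr^W_{2q}H^{p+q}$ is an isomorphism
by the definition of $W$, and so are its direct summands.

\emph{Step 3: duality}. The rule $(J,r) \mapsto (J,n-p-q+r)$ matches
the non-zero summands of $D_p^q(\emptyset)$ with those of
$D_{n-p}^{n-q}(\emptyset)$. Matched summands have complementary
degrees, since $\dim Y_J=n-p-q+2r$. Pair them by
\[
  \langle a\,e_J,\, b\,e_J\rangle=N_J\int_{Y_J} a \cup b .
\]
By the projection formula $\rho$ and $\gamma$ are adjoint, so $d$ is
self-adjoint. By (P), the pairing of $\Dd_p^q(\emptyset)$ with
$\Dd_{n-p}^{n-q}(\emptyset)$ is perfect. The cohomology groups are
therefore dual, and Step~1 gives (c). \qed

\begin{prop}\label{cases}
  Conditions {\rm (E)} and {\rm (P)} hold in the following cases:
  \begin{enumerate}
  \item $n=1$ and there is a combinatorial Lefschetz class;
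  \item $n=2$, there is a combinatorial Lefschetz class, and the link
    of each vertex is connected and contains an edge (the condition on
    links holds for Type~III Kulikov degenerations);
  \item each $Y_i$ is a projective toric variety that meets the other
    components along its toric boundary, as in Mumford's degenerations
    of Abelian varieties.
  \end{enumerate}
\end{prop}

\begin{proof}
  In the first two cases $R^\bu(\sigma)$ contains the top cohomology
  of $Y_\sigma$, because the top power of $\omega$ is non-zero. On a
  surface, $R^1 \otimes \R$ contains $\omega$ and the intersection
  form is definite on the orthogonal complement of $\omega$ in it.
  This gives (P).

  The complex $G_m(\sigma)$ is zero for $m>\dim Y_\sigma$. For
  $m=\dim Y_\sigma$ it is the augmented chain complex of the link of
  $\sigma$. That link is non-empty if $m=1$, and non-empty and
  connected if $m=2$, as required. It remains to treat $G_1(i)$ for a
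  vertex $i$, and its differential is surjective because
  $y_i=-\sum_{j \neq i}y_j$.

  In the third case the boundary divisors generate the cohomology of
  each stratum, which gives (P). By Deligne's weight spectral sequence
  \cite[3.2]{del71}, $H^r(G_m(\sigma))=\gr^W_{2m}H^{m+r}(U)$, where
  $U$ is the dense torus of $Y_\sigma$. This vanishes for $r>0$, since
  $H^k(U)$ is pure of weight $2k$.
\end{proof}

\begin{rem}
  For $p \leq 1$, Step~1 does not need (E), as the $y_i$ with
  $i \neq v$ span $R^1(\sigma)$. The proof of (P) for surfaces did not
  use the links. So for $n=2$ a combinatorial Lefschetz class does
  make $\Phi$ injective for all $(p,q) \neq (2,2)$.
\end{rem}

\section{Sheaves $\Lambda^p$ on a degeneration of projective space}

\subsection{Two local computations}

Call a facet $w$ of an $n$-dimensional face $\tau$ \emph{free} if it
lies in no other $n$-dimensional face. The curve $Y_w$ then meets only
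the components indexed by $\tau$. So there is a tangent vector $u_w$
to $\tau$ with $dt_i(u_w)=\deg y_i|_{Y_w}$ for $i \in \tau$.

\begin{lemma}\label{free}
  We have $\Lambda^p(\tau)=\lambda^p(\tau)$. For a free facet $w$, the
  space $\Lambda^p(w)$ consists of the forms in $\lambda^p(\tau)$
  killed by contraction with $u_w$. In particular, $\Lambda^n(w)=0$,
  and $\Lambda^{n-1}(w)$ is a line determined by $u_w$.
\end{lemma}

\begin{proof}
  Since $Y_\tau$ is a point, $c_\tau=0$. Further,
  $\bar\Lambda^p(w)=\lambda^p(\tau)$ and
  $c_w(\alpha)=(\iota_{u_w}\alpha)|_w$. The vector $u_w$ is
  transversal to $w$, because $dt_k(u_w)=N_k$ for the vertex $k$
  opposite to $w$. The form $\iota_{u_w}\alpha$ is killed by
  $\iota_{u_w}$, so it vanishes as soon as its restriction to $w$
  does.
\end{proof}

\begin{lemma}\label{toric}
  If $f$ comes from a proper toric morphism of a smooth toric variety
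  to $\A^1$ and $Y$ is reduced, then $\Lambda^\bu$ is regular.
\end{lemma}

\begin{proof}
  Let $v_i$ be the primitive vector on the ray of $Y_i$, and call the
  other rays of the fan horizontal. Let $\phi_i$ be the function that
  is linear on cones, equals 1 at $v_i$ and vanishes on all other
  rays. To $a=\sum a_Je_J \in M^{p,0}(\sigma)$ attach the piece-wise
  constant form $\tilde a=\sum a_J\,d\phi_J$ on the maximal cones
  containing the cone of $\sigma$. This correspondence is injective
  and multiplicative. These cones are connected through walls, since
  $Y_\sigma$ is compact.

  Let $\eta$ be such a wall and $\Gamma \subset Y_\sigma$ its curve.
  By the formula for toric intersection numbers
  \cite[Section~6.3]{cls}, $d\phi_i$ jumps across $\eta$ by
  $(Y_i \cdot \Gamma)\,d\ell$, where $\ell$ is a primitive equation of
  $\eta$. So $\tilde a$ jumps by
  \[
    d\ell \wedge \sum_K \big((\gamma a)_K \cdot \Gamma\big)\,d\phi_K ,
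  \]
  summed over the $K \subset I$ whose rays lie in $\eta$.

  For $a \in A^p(\sigma)$ the form $\tilde a$ is therefore constant.
  It is killed by contraction with the horizontal rays of our cones,
  so it is a linear combination of products of integral linear forms
  $\mu$ vanishing on those rays. Such a $\mu$ corresponds to
  $\sum \mu(v_i)e_i$. This element lies in $A^1(\sigma)$, because
  $\sum \mu(v_i)Y_i$ is the divisor of a character near $Y_\sigma$.
  Thus $A^1(\sigma)$ generates $A^\bu(\sigma)$, and we apply $\pi$.
\end{proof}

\subsection{Proof of Theorem~B}

In $\PP^n \times \A^1$ choose a flag of coordinate subspaces
$L_0 \subset \ldots \subset L_n=\PP^n \times \{0\}$, and let $x$ be
the coordinate point of $L_n$ outside $L_{n-1}$. We write $Y_0$ for
$L_n$ and for its strict transforms. Perform the following blow-ups.
\begin{enumerate}
\item Blow up $L_0$, and then the strict transforms of
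  $L_1,\ldots,L_{n-1}$ in turn.
\item Blow up $x$, with exceptional divisor $P \cong \PP^n$. Then blow
  up in turn $n-1$ coordinate hyperplanes of $P$ other than
  $P \cap Y_0$. Each is taken inside the current strict transform of
  $P$, which stays isomorphic to $P$.
\end{enumerate}
Let $X$ be the result, restricted to the disc. The construction is
toric and projective, so $Y$ is snc and all intersections of its
components are connected. The general point of each centre lies on a
single component, so $Y$ is reduced. The monodromy is trivial, and
$\Lambda^\bu$ is regular by Lemma~\ref{toric}.

Let $\omega$ be the class of a relatively ample bundle. It is
K\"ahler, hence Lefschetz, on every stratum. It is a linear
combination of the $y_i$, which are combinatorial, and of the
hyperplane class $h$ of $\PP^n$. Each component $Y_i$ maps either to a
point, in which case $h|_{Y_i}=0$, or onto some $L_k$ with $k \geq 1$.
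In the second case $h|_{Y_i}$ is the class of the pull-back of the
hyperplane $L_{k-1} \subset L_k$. The preimage of $L_{k-1}$ in $X$ is
the union of the first $k$ exceptional divisors, so this pull-back is
a combination of strata. Thus $\omega$ is combinatorial.

The $n$ exceptional divisors of the first step meet $Y_0$ in a common
point, the one determined by the flag. The component $Y_0$ and the
last $n-1$ exceptional divisors cut out $n$ coordinate hyperplanes on
$P$, and these also meet in a point. Divisors created in different
steps are disjoint. Hence $\Delta_X$ consists of two $n$-simplices
$\tau_1$ and $\tau_2$ joined at the vertex $0$, and all their facets
are free.

By Lemma~\ref{free}, $C^{n-1}(\Lambda^n)=0$ and
$C^n(\Lambda^n)=\Q^2$. Therefore
\[
  H^{n-1}(\Delta_X,\Lambda^n)=0, \qquad H^n(\Delta_X,\Lambda^n)=\Q^2 ,
\]
whereas $H^{2n}(X_\infty)$ and $H^0(\Delta_X,\Lambda^0)$ have
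dimension 1.

Finally, $H^n(\Delta_X,\Lambda^{n-1})$ has the direct summand
$\lambda^{n-1}(\tau_2)/\sum_w \Lambda^{n-1}(w)$, where $w$ runs over
the $n+1$ facets of $\tau_2$. For $n$ of these facets $Y_w$ is a line
in $P$, so their vectors $u_w$ coincide. The sum thus has dimension at
most 2, and $\dim H^n(\Delta_X,\Lambda^{n-1}) \geq n-2$. \qed

\begin{rem}
  For $n=2$ the double curves on $Y_0$ form two disjoint chains of
  length two, and $G_2(0)$ is the complex $\Q^2 \to \Q^4 \to \Q$
  mentioned in Section~\ref{sec:discuss}.

  Assuming maximally unipotent monodromy does not rescue (a). The
  second step of the construction can be performed at a general point
  of $Y$ in any degeneration. It preserves the existence of a
  combinatorial, cohomologically K\"ahler class, and each application
  adds a summand $\Q$ to $H^n(\Delta_X,\Lambda^n)$ without changing
  $X_\infty$.
\end{rem}

\end{document}
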